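\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\sD}{\mathsf D}
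\newcommand{\hxi}{\widehat\xi}
\newcommand{\hv}{\widehat v}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{\large\bf Optimal Rates for Overestimated PCA:\\
Many Factors and Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extra principal components that appear when an $N\times T$
factor model is fitted with too many factors. Liao, Tong, Wang and Xiu (2026)
bounded their singular values, their coherence and their overlap with the
factors, at rates that deteriorate as the factors weaken. We obtain the optimal
rate for each quantity, up to a factor $T^\varepsilon$, and in a larger model.
The true and the working numbers of factors may both be a small constant
fraction of $T$. The factors may have any strengths outside a neighborhood of
the detection threshold. The noise may be dependent across units and over
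time, with a nonseparable covariance, and $N=T$ is allowed. The proof rests on
a resolvent bound that is uniform in the size and the rank of the signal. As an
application, a factor-augmented treatment-effect estimator changes by
$o_P(T^{-1/2})$ when up to $T^{1/2-\varepsilon}$ extra components are added,
even if their number is chosen from the data.
\end{abstract}

\section{Introduction}

In a factor model, a panel $X\in\R^{N\times T}$ is the sum of a signal of rank
$r$ and a noise matrix,
\begin{equation}\label{model}
X=M+U,\qquad M=BF'.
\end{equation}
Since $r$ is hard to estimate, practitioners often keep $R>r$ principal
components. Whether this is safe depends on the $R-r$ extra components. They
lie in the noise spectrum, where perturbation bounds based on a spectral gap
are not available.

\citet{LTWX}, henceforth LTWX, analyze these components when $r$ and $R$ are
fixed, the noise is serially independent, and all nonzero singular values of
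$M$ have one order $\nu_M\sqrt T$. Their main result, Theorem~2.1, gives three
bounds, each of which worsens as $\nu_M$ decreases. They leave three extensions
open: simultaneous serial and cross-sectional dependence, the aspect ratio
$N/T\to1$, and growing $R$. This paper makes the three bounds optimal and
proves them under all three extensions. It also lets $r$ grow in proportion
to $T$.

\subsection*{Contributions}

\emph{(1) Optimal rates.} Table~\ref{tab} compares our Theorem~\ref{thm:main}
with that of LTWX. The rates agree for strong factors, $\nu_M\asymp\sqrt T$.
For weaker factors ours are smaller by the factors $T/\nu_M^2$,
$\sqrt T/\nu_M$ and $\sqrt T/\nu_M$. Proposition~\ref{prop:sharp} gives
matching lower bounds.

\emph{(2) Uniformity in the signal.} The eigenvector bounds lose nothing as the
rank grows, up to $c_0T$, and they need no upper bound on $\|M\|$. Strong,
weak and undetectable factors may be present together. The extra squared
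singular values differ from those of the noise by $O(rT^\varepsilon)$, and the
linear dependence on $r$ is sharp.

\emph{(3) Dependent noise.} We allow linear processes in both indices, subject
to one regularity condition at the top of the noise spectrum. We verify this
condition for the model of LTWX, for stationary random fields, and for
heterogeneous autoregressions.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & LTWX, Theorem 2.1 & Theorem \ref{thm:main}\\
\midrule
$\lambda_k(U)^2-\lambda_{r+k}(X)^2$ & $T\nu_M^{-2}$ & $1$\\
Overlap with a fixed direction & $\nu_M^{-1}$ & $T^{-1/2}$\\
Overlap with a factor direction & $\nu_M^{-2}$ & $T^{-1/2}\nu_M^{-1}$\\
\midrule
$r$ and $R$ & fixed & up to $c_0T$\\
Factor strengths & one order, $T^\tau\ll\nu_M\lesssim\sqrt N$
 & any, away from the threshold\\
Noise & independent over time & dependent in both indices\\
$N/T$ & limit different from $1$ & bounded above and below\\
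\bottomrule
\end{tabular}
\caption{Top: rates in the setting of LTWX, up to $T^\varepsilon$.
Bottom: scope.}\label{tab}
\end{table}

\subsection*{Related Literature}

\emph{Overestimated factor models.} \citet{MW} study interactive-effects
regression with too many factors. \citet{BC} modify the sample eigenvectors to
protect the estimated common component. LTWX treat unmodified PCA using the
local law of \citet{KY}.

\emph{Non-outlier components of spiked matrices.} Eigenvalue sticking and
delocalization are known for a fixed number of spikes. \citet{BKYY} obtain the
analogues of our three rates when the population covariance is a finite-rank
perturbation of the identity. \citet{DY} treat bounded multiplicative spikes in
separable noise. The closest additive result is that of \citet{SW}, for
separable noise and a signal with fixed rank, bounded normalized strength and
randomly oriented singular vectors. These papers also cover spikes close to the
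threshold, and the last two need fewer moments than we do. For growing rank,
\citet{Sh} studies the outlying singular values and their subspaces. To our
knowledge, the bounds of Theorem~\ref{thm:main} have not been obtained for
unbounded signals of growing rank, or for the nonseparable noise considered
here.

\emph{Local laws.} Recent local laws cover separable noise \citep{WQ},
independent columns with dependent coordinates \citep{FMPW,MM}, and noncentral
sample covariance matrices \citep{HHB}. \citet{De} gives spectral
approximations for sums of separable terms. For Hermitian matrices with
bounded expectation and decaying correlations, see \citet{EKS} and
\citet{AEKS}. We use none of these as an input, because a weak law that is
uniform in the signal suffices and can be proved directly. The techniques come
from this literature. The recursive cumulant expansion, and its insensitivity
to the mean, follow \citet{HKR}. The induction on spectral scales follows
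\citet{KY}. The Perron--Frobenius analysis of the Dyson equation adapts ideas
of \citet{AEK} and \citet{AEKS}, and our interpolation of the noise level is a
form of the method of characteristics \citep{vSW}. What we add is control of
the resolvent \emph{multiplied by the signal}, uniformly in norm and rank. This
gives near-orthogonality, and near-orthogonality can be integrated along paths
of unbounded signals to give the singular value bounds.

\subsection*{Organization and Notation}

Section~\ref{sec:theory} contains the model and the main theorem,
Section~\ref{sec:app} the application, and Section~\ref{sec:concl} concluding
remarks. The proofs are in the appendices.

We write $\lambda_k(A)$ for the $k$th largest singular value of $A$ and, if $A$
is symmetric, $\mu_k(A)$ for its $k$th largest eigenvalue. The spectral and
Frobenius norms are $\|A\|$ and $\|A\|_{\rm F}$. A prime is a transpose, without
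conjugation. We set $n=N+T$ and $\av A=T^{-1}\tr A$. Constants $c,C>0$ depend
only on the constants in the assumptions, and $T$ is large. For deterministic
$\phi$, we write $Z\prec\phi$ if
\[
(\E|Z|^p)^{1/p}\le C_{p,\varepsilon}T^\varepsilon\phi
\qquad\text{for all }p\ge1\text{ and }\varepsilon>0,
\]
uniformly in all free parameters. This implies $Z=O_P(T^\varepsilon\phi)$ for
every $\varepsilon>0$, which is the meaning of $\prec$ in LTWX. It also passes
to maxima over $T^C$ variables. An event has \emph{high probability} if it
fails with probability $O(T^{-L})$ for every fixed $L$.

\section{Overestimated PCA: Model and Theory}\label{sec:theory}

\subsection{Factor Model Setup}

Let $E=(e_{it})$ be a finite or countably infinite array of real shocks. Let
$\Phi_l$ and $\Psi_l$ be deterministic real matrices with $N$ and $T$ rows,
respectively. The noise is
\begin{equation}\label{noise}
U=\sum_{l\ge0}\Phi_lE\Psi_l'.
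\end{equation}
One term gives separable noise, including the model $U=\Sigma_e^{1/2}E$ of
LTWX. Taking $\Psi_l$ to be the $l$th shift gives the vector linear process
$u_t=\sum_l\Phi_le_{t-l}$, where $u_t$ is the $t$th column of $U$.

\begin{assumption}\label{as:noise}
(i) The $e_{it}$ are independent, with mean zero, variance one and
$\E|e_{it}|^p\le C_p$ for every $p$, and $\sum_l\|\Phi_l\|\|\Psi_l\|\le C$.
(ii) The ratio $N/T$ and the eigenvalues of $\Cov(\operatorname{vec}U)$ lie in
$[c,C]$.
\end{assumption}

We treat $M$ as deterministic. If $M$ is random and independent of $U$, the
results apply conditionally on $M$, since no constant depends on $M$.

\subsection{The Noise Edge and the Detection Threshold}

Let $\mathcal D$ be the space of real symmetric matrices $Z=\diag(Z_1,Z_2)$
with blocks of sizes $N$ and $T$. Define
\[
\cS[Z]=T^{-1}\diag\bigl(\E\,UZ_2U',\ \E\,U'Z_1U\bigr).
\]

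\begin{lemma}\label{lem:edge}
Under Assumption~\ref{as:noise}, there is exactly one pair $(\lambda_+,P)$, with
$P\in\mathcal D$ positive definite, such that
\begin{equation}\label{edge}
P^{-1}+\cS[P]=\lambda_+I,\qquad P\,\cS[Y]\,P=Y
\end{equation}
for some positive definite $Y\in\mathcal D$. Moreover $c\le\lambda_+\le C$,
$P\ge cI$ and $\av{P^2}\le C$.
\end{lemma}

The number $\lambda_+$ plays the role of the upper edge of the singular values
of $T^{-1/2}U$. We require that no direction dominate there.

\begin{assumption}\label{as:edge}
$\|P\|\le C$.
\end{assumption}

Some such condition is needed. If $M=0$ and $\Sigma_e=I+\sigma xx'$ for a unit
vector $x$ and a large constant $\sigma$, the top left singular vector has an
overlap of order one with $x$ \citep{Paul}. The condition can be checked
without computing $P$.

\begin{proposition}\label{prop:ex}
Under Assumption~\ref{as:noise}, Assumption~\ref{as:edge} holds in each of the
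following cases.
\begin{enumerate}
\item[(a)] $U=\Sigma_e^{1/2}E$, and the critical point
$x_1\in(-\|\Sigma_e\|^{-1},0)$ of
$f(x)=-x^{-1}+\av{\Sigma_e(I+x\Sigma_e)^{-1}}$ satisfies
$1+x_1\|\Sigma_e\|\ge c$.
\item[(b)] The columns of $U$ are covariance stationary with
$\sum_h|h|^{1/2}\|\E u_{t+h}u_t'\|\le C$, and one of the following holds:
\begin{enumerate}
\item[(b1)] the rows of $U$ satisfy the same stationarity and summability
conditions;
\item[(b2)] the rows are uncorrelated, and their covariance matrices satisfy
$\|\Gamma_i-\Gamma_j\|\le C(|i-j|/N)^{1/2}$;
\item[(b3)] the rows form uncorrelated clusters, and each cluster has the same
covariance structure as at least $cN$ others.
\end{enumerate}
\end{enumerate}
\end{proposition}

Case (a) is implied by Assumption~2.1 of LTWX. It places no condition on the
other edges, on the bulk, or on whether $N/T$ is close to one. Case (b2)
includes $u_{it}=a(i/N)u_{i,t-1}+e_{it}$ for a Lipschitz function $a$ with
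$\sup|a|<1$. The cases in (b) are not separable in general.

Write $P=\diag(P_1,P_2)$. We define the factor strengths, the number of
detectable factors and the effective rank by
\[
\theta_j=T^{-1/2}\lambda_j\bigl(P_1^{1/2}MP_2^{1/2}\bigr),\qquad
r_+=\#\{j:\theta_j>1\},\qquad r_*=\sum_j\min\{1,\theta_j\}.
\]
Then $\theta_j\asymp T^{-1/2}\lambda_j(M)$ and $r_+\le r_*\le r$. For white
noise $\theta_j=(NT)^{-1/4}\lambda_j(M)$, so $\theta_j=1$ is the usual
transition of the type found by \citet{BBP}.

\begin{assumption}\label{as:signal}
There is a constant $\delta\in(0,1)$ with $|\theta_j-1|\ge\delta$ for all $j$.
\end{assumption}

\subsection{Asymptotic Behavior of the Extra Components}

Let $\hxi_k$ and $\hv_k$ be the $k$th left and right singular vectors of $X$.
Let the columns of $\Xi_c$ and $V_c$ be orthonormal bases of $\ker M'$ and
$\ker M$.

\begin{theorem}[Extra components]\label{thm:main}
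Under Assumptions~\ref{as:noise}--\ref{as:signal}, there is a constant $c_0>0$
such that, if $r_*\le c_0T$, the following hold uniformly in $1\le k\le c_0T$
and in deterministic unit vectors $x\in\R^N$ and $y\in\R^T$.
\begin{enumerate}
\item[(i)] \emph{Singular values.}
\[
|\lambda_k(U)^2-\lambda_{r_++k}(X)^2|\prec r_*.
\]
If $r_+=r$, then also
$|\lambda_k(\Xi_c'UV_c)^2-\lambda_{r+k}(X)^2|\prec\sum_{j\le r}\theta_j^{-1}$.
\item[(ii)] \emph{Incoherence.}
\[
|x'\hxi_{r_++k}|+|y'\hv_{r_++k}|\prec T^{-1/2}.
\]
\item[(iii)] \emph{Near-orthogonality.}
\[
|y'M'\hxi_{r_++k}|+|x'M\hv_{r_++k}|\prec1.
\]
\end{enumerate}
\end{theorem}

By (iii), an extra singular vector has overlap $\prec1/\lambda_j(M)$ with the
$j$th singular vector of $M$. Each factor is thus avoided according to its own
strength, whatever the other factors are. The second bound in (i) identifies a
better reference matrix than $U$, namely the noise with the factor directions
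projected out. Its error is $\prec T^{-1/2}$ for a fixed number of strong
factors. Since only $r_*$ is restricted, $M$ may even have full rank.

\begin{corollary}\label{cor}
Let Assumptions~\ref{as:noise} and~\ref{as:edge} hold. Suppose that $M=BF'$
with $r\le c_0T$, that the eigenvalues of $F'F/T$ lie in $[c,C]$, and that
$\lambda_r(B)$ exceeds a sufficiently large constant. Then $r_+=r$ and, for
$1\le k\le c_0T$,
\begin{gather*}
0\le\lambda_k(U)^2-\lambda_{r+k}(X)^2\prec r,\\
\|B'\hxi_{r+k}\|\prec\sqrt{r/T},\qquad
\|F'\hv_{r+k}\|\prec\Bigl(\sum_{j\le r}\lambda_j(B)^{-2}\Bigr)^{1/2}.
\end{gather*}
If all $\lambda_j(B)\asymp\nu_M$, then $\|B'\hxi_{r+k}\|/\|B\|_{\rm F}$ and
$\|F'\hv_{r+k}\|/\|F\|_{\rm F}$ are $\prec T^{-1/2}\nu_M^{-1}$.
\end{corollary}

Under the assumptions of LTWX these hypotheses hold with probability tending to
one. Together with Theorem~\ref{thm:main}(ii), the corollary then gives the
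rates in Table~\ref{tab}. These imply their Theorem~2.1, because
$\nu_M\lesssim\sqrt T$ there.

The rate in (ii) cannot be improved, since some coordinate of $\hxi_k$ is at
least $N^{-1/2}$ in absolute value. The first rate in (i) and the rate in (iii)
are optimal too.

\begin{proposition}[Lower bounds]\label{prop:sharp}
Let $U$ have independent standard normal entries, with $cT\le N\le T$.
\begin{enumerate}
\item[(a)] For every $M$ of rank $r<N$, the difference
$\lambda_1(U)^2-\lambda_{r+1}(X)^2$ is bounded below by a $\chi^2_r$ variable.
\item[(b)] Let $r=1$, let $F\sim\mathcal N(0,I_T)$ be independent of $U$, and
let $\|B\|$ exceed a sufficiently large constant. For $2\le k\le N$ and $u>0$,
\[
\Pr\bigl(|B'\hxi_k|\le uT^{-1/2}\bigr)\le Cu+o(1).
\]
\end{enumerate}
\end{proposition}

\section{Application to Treatment-Effect Estimation}\label{sec:app}

Let $\mathbf y,\mathbf g,\mathbf z\in\R^T$ be an outcome, a treatment and an
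instrument. The estimator $\widehat\beta_R$ of LTWX is the instrumental-variable
slope obtained after regressing all three on a constant and on
$\widehat V_R=(\hv_1,\dots,\hv_R)$. Put
$\mathcal Z=(1_T,\mathbf y,\mathbf g,\mathbf z)$ and
$\Omega_R=T^{-1}\mathcal Z'(I-\widehat V_R\widehat V_R')\mathcal Z$. Indexing
$4\times4$ matrices by $1,y,g,z$, partitioned regression gives
\begin{equation}\label{beta}
\widehat\beta_R=\frac{d_y(\Omega_R)}{d_g(\Omega_R)},\qquad
d_a(\Omega)=\Omega_{za}\Omega_{11}-\Omega_{z1}\Omega_{1a}.
\end{equation}

\begin{theorem}\label{thm:iv}
Let $(M,\mathcal Z)$ be independent of $U$, and let the hypotheses of
Theorem~\ref{thm:main} hold with probability tending to one. Suppose that
$\|\mathcal Z\|=O_P(\sqrt T)$ and $1/d_g(\Omega_{r_+})=O_P(1)$. If
$1\le m\le T^{1-c}$, then for every $\varepsilon>0$,
\[
\max_{r_+\le R\le r_++m}|\widehat\beta_R-\widehat\beta_{r_+}|
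=O_P(mT^{\varepsilon-1}).
\]
\end{theorem}

The condition on $d_g$ is instrument relevance. For $m\le T^{1/2-c}$, any limit
law of $\sqrt T(\widehat\beta_{r_+}-\beta)$ is therefore inherited by
$\widehat\beta_R$, for every data-dependent $R$ in this range. In particular,
this applies to the normal limit in Theorem~3.1 of LTWX. The theorem does not
remove a bias that weak factors may already cause at $R=r_+$.

\section{Conclusion}\label{sec:concl}

The extra principal components are as incoherent as those of pure noise, and
they avoid each factor in inverse proportion to its strength. This holds with
many factors and with noise dependent in both indices. We have not treated
strengths converging to the threshold or shocks with few moments. We have also
not tried to find the largest $c_0$ or to remove the factors $T^\varepsilon$.

\appendix
\section{Regularity of the Noise Edge}\label{app:edge}

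The map $\cS$ is self-adjoint: $\tr Y\cS[Z]=\tr Z\cS[Y]$. By
Assumption~\ref{as:noise}(ii), $\E(x'Uy)^2\asymp1$ for unit $x$ and $y$.
Diagonalizing $Z_1$ and $Z_2$ therefore gives, in the semidefinite order,
\begin{equation}\label{flat}
\cS[Z]\asymp\diag\bigl(\av{Z_2}I_N,\av{Z_1}I_T\bigr)
\qquad\text{for }Z\in\mathcal D,\ Z\ge0.
\end{equation}
If $P$ and $Q=P+Z$ are invertible, then
\begin{equation}\label{second}
Q^{-1}-P^{-1}=-P^{-1}ZP^{-1}+P^{-1}ZQ^{-1}ZP^{-1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Following the variational formula of \citet{Le}, minimize
$\mu_1(P^{-1}+\cS[P])$ over positive definite $P\in\mathcal D$. The sublevel
sets are compact by \eqref{flat}, so a minimizer $P$ exists. Call the minimum
$\lambda_+$. Let $\mathcal C$ be the compact convex set of $Y\in\mathcal D$ with
$Y\ge0$ and $\tr Y=1$ that are supported on the top eigenspace of
$P^{-1}+\cS[P]$. The directional derivative at $P$ in the direction
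$Z\in\mathcal D$ is
\[
\max_{Y\in\mathcal C}\tr Z\bigl(\cS[Y]-P^{-1}YP^{-1}\bigr)\ge0 .
\]
By the separation theorem, $Y=P\cS[Y]P$ for some $Y\in\mathcal C$. By
\eqref{flat}, if one block of $Y$ is nonzero then the other is positive
definite. Hence $Y>0$, the top eigenspace is $\R^n$, and \eqref{edge} holds.

If $(\widetilde\lambda,Q)$ is another solution and $Z=Q-P$, then \eqref{second}
gives
\[
(\widetilde\lambda-\lambda_+)\tr Y=\tr YP^{-1}ZQ^{-1}ZP^{-1}\ge0.
\]
Exchanging the two solutions shows that $\widetilde\lambda=\lambda_+$, and then
$Z=0$.

The trial matrix $I$ gives $\lambda_+\le C$, so $P\ge\lambda_+^{-1}I\ge cI$.
Also $\lambda_+I\ge\cS[P]\ge cI$. Finally,
$\av{Y_1}\asymp\av{Y_2}\av{P_1^2}$ and $\av{Y_2}\asymp\av{Y_1}\av{P_2^2}$.
Since $\av{P_1^2}$ and $\av{P_2^2}$ are at least $c$, both are of order one, and
$\av{Y_1}\asymp\av{Y_2}$.
\end{proof}

For the rest of this appendix let Assumption~\ref{as:edge} hold, and rescale so
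that $\av Y=1$. Then $P\asymp I$ and $Y\asymp I$. Put
$\ell(Z)=\av{\cS[Y]Z}/\av{\cS[Y]Y}$. We extend $\cS$ and $\ell$ linearly to
$\mathcal D_\C=\mathcal D+\mathrm i\mathcal D$.

\begin{lemma}[Stability]\label{lem:stab}
There is a constant $\epsilon_0>0$ with the following property. Let
$s\in[0,1]$, and let $Q=P+Z$ with $Z\in\mathcal D_\C$ and $\|Z\|\le\epsilon_0$.
Put $\cE=Q^{-1}-P^{-1}+s\cS[Z]$. Then
\begin{equation}\label{stab}
(1-s)\|Z\|\le C(\|Z\|^2+\|\cE\|),\qquad \|Z\|^2\le C(1-s+\|\cE\|).
\end{equation}
If $s=1$, the number $\vartheta=\ell(Z)$ satisfies
\begin{equation}\label{quad}
\av Z=\vartheta+O(\|\cE\|),\qquad
\vartheta^2\ell(YP^{-1}Y)=\ell(P\cE P)+O(\|\cE\|^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cT Z=P\cS[Z]P$. This map preserves positivity, $\cT Y=Y$, and
$\ell\circ\cT=\ell$. On $\mathcal D$, the norm
$\|Z\|_Y=\min\{t:-tY\le Z\le tY\}$ is comparable to $\|Z\|$. A
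positivity-preserving map that sends $Y$ to $aY$ has norm at most $a$ with
respect to $\|\cdot\|_Y$. In particular $\|\cT^j\|\le C$ for all $j$.

Let $\mathcal U=(\cT+\cT^2)/2$. By \eqref{flat}, $\mathcal UZ\ge c\,\ell(Z)Y$
for $Z\ge0$. Hence the map $Z\mapsto\mathcal UZ-c\,\ell(Z)Y$ has norm at most
$1-c$. If $\ell(Z)=0$, it follows that
\[
c\|Z\|_Y\le\|(1-\mathcal U)Z\|_Y=\|(1+\cT/2)(1-\cT)Z\|_Y
\le\tfrac32\|(1-\cT)Z\|_Y.
\]
Treating real and imaginary parts separately, we obtain
\begin{equation}\label{gap}
\|Z-\ell(Z)Y\|\le C\|(1-\cT)Z\|\qquad\text{for all }Z\in\mathcal D_\C.
\end{equation}

By \eqref{second},
\begin{equation}\label{Zeq}
(1-s\cT)Z=ZQ^{-1}Z-P\cE P.
\end{equation}
For $s<1$ the Neumann series gives $\|(1-s\cT)^{-1}\|\le C/(1-s)$. This proves
the first bound in \eqref{stab}.

Now let $s=1$. By \eqref{gap}, $Z=\vartheta Y+O(\|Z\|^2+\|\cE\|)$. Applying
$\ell$ to \eqref{Zeq} gives
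\[
\vartheta^2\ell(YP^{-1}Y)=\ell(P\cE P)+O(\|Z\|^3+\|Z\|\|\cE\|).
\]
Since $\ell(YP^{-1}Y)\asymp1$ and $\|\cE\|\le C\epsilon_0$, we get
$\|Z\|^2\le C(\|\cE\|+\|Z\|^3)$. For small $\epsilon_0$ this gives
$\|Z\|^2\le C\|\cE\|$, and \eqref{quad} follows. For general $s$, apply this
bound with $\cE+(1-s)\cS[Z]$ in place of $\cE$.
\end{proof}

\section{General Theorems}

Assumptions~\ref{as:noise} and~\ref{as:edge} are in force throughout this
appendix.

\subsection{Preliminaries}

By H\"older's inequality, bounds of the form $Z\prec\phi$ can be multiplied. By
Minkowski's inequality, they can be summed or integrated over any index set
against deterministic nonnegative weights. If $Z\prec T^C$, the contribution to
$Z$ from outside an event of high probability is $\prec T^{-L}$ for every $L$.
Put
\[
W=T^{-1/2}\begin{pmatrix}0&U\\U'&0\end{pmatrix}.
\]
For unit $x$ and $v$, the variable $x'Wv$ is a linear combination of the
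$e_{it}$ with variance $O(1/T)$. The Marcinkiewicz--Zygmund inequality gives
$x'Wv\prec T^{-1/2}$, so
\begin{equation}\label{crude}
\|Wx\|\prec1,\qquad\|W\|\le\|W\|_{\rm F}\prec T^{1/2}.
\end{equation}

We need perturbations of $W$ that are more general than those coming from
\eqref{model}. Let $K$ be a deterministic real symmetric $n\times n$ matrix.
Let $d_j$ and $o_j$ be the eigenvalues and orthonormal eigenvectors of
$P^{1/2}KP^{1/2}$, and let $w_j=P^{-1/2}o_j$. Then
\[
K=\sum_jd_jw_jw_j'=K_++K_-,
\]
where $K_+$ collects the terms with $d_j>1$. Let $q(K)$ be the rank of $K_+$, and
let $\rho(K)=\sum_j\min\{1,|d_j|\}$. Since $P\asymp I$,
\begin{equation}\label{rho}
\sum_j\min\{1,\lambda_j(K)\}\le C\rho(K).
\end{equation}
Let $\cK(a)$ be the set of $K$ with $\min_j|d_j-1|\ge\delta$ and $\rho(K)\le aT$.
For such $K$,
\begin{equation}\label{inv}
\|(K-P^{-1})^{-1}\|\le C.
\end{equation}
The next two propositions are proved in Sections~\ref{sec:boot}
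and~\ref{sec:loc}.

\begin{proposition}[Resolvent bound]\label{prop:res}
There is a constant $\kappa\in(0,1)$ such that, for each fixed
$\epsilon\in(0,1)$, the matrix $G=(W+K-z)^{-1}$ satisfies
\[
\eta\|Gx\|^2+\eta\|GKx\|^2\prec1,\qquad\eta=\im z,
\]
uniformly in $K\in\cK(\kappa)$, unit vectors $x$, $|\re z-\lambda_+|\le\kappa$
and $T^{\epsilon-1}\le\eta\le\kappa$.
\end{proposition}

\begin{proposition}[Location]\label{prop:loc}
There is a constant $c_1\in(0,\kappa]$, with $2c_1T\le\min\{N,T\}$, such that
the following holds uniformly in $K\in\cK(c_1)$. With high probability,
$|\mu_k(W+K)-\lambda_+|\le\kappa$ for all $q(K)<k\le c_1T$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1: spectral projections.} Let $K\in\cK(c_1)$ and $q(K)<k\le c_1T$.
Let $\cP_k$ be the projection onto the eigenspace of $\mu_k=\mu_k(W+K)$. We claim
that, for unit $x$,
\begin{equation}\label{proj}
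|\mu_k|\prec1,\qquad\|\cP_kx\|+\|\cP_kKx\|\prec T^{-1/2}.
\end{equation}
Take $\eta=T^{\epsilon-1}$. Choose a grid of points $z$ with $\im z=\eta$ whose
real parts cover $[\lambda_+-\kappa,\lambda_++\kappa]$ with spacing at most
$\eta$. On the event of Proposition~\ref{prop:loc}, for $y\in\{x,Kx\}$,
\[
\|\cP_ky\|^2\le2\eta^2\max_z\|G(z)y\|^2\prec\eta.
\]
Off this event a crude bound suffices. We have $\mu_k(K)\le C$ because
$K_-\le P^{-1}$ and $k>q(K)$. We have $\mu_k(K)\ge-C$ because at most $\rho(K)$
of the $d_j$ are below $-1$. Hence $|\mu_k|\le\|W\|+C$, and
$\|\cP_kKx\|=\|\cP_k(\mu_k-W)x\|\le2\|W\|+C$. By \eqref{crude}, this event
contributes negligibly. Since $\epsilon$ is arbitrary, \eqref{proj} follows.

\textbf{Step 2: claims (ii) and (iii).} Put $c_0=c_1/2$ and
\[
K=T^{-1/2}\begin{pmatrix}0&M\\M'&0\end{pmatrix}.
\]
The nonzero $d_j$ are the numbers $\pm\theta_j$, $j\le r$. Thus $q(K)=r_+$,
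$\rho(K)=2r_*$, $K\in\cK(c_1)$ and $r_++k\le c_1T$. For $j\le\min\{N,T\}$ we have
$\mu_j(W+K)=T^{-1/2}\lambda_j(X)$, with unit eigenvector
$(\hxi_j',\hv_j')'/\sqrt2$. Claims (ii) and (iii) follow by applying
\eqref{proj} to the vectors $(x',0)'$ and $(0,y')'$.

\textbf{Step 3: claim (i).} Keep the vectors $w_j$ of this $K$. Consider a path
$K(s)=\sum_jd_j(s)w_jw_j'$ in $\cK(c_1)$ with affine coefficients $d_j(s)$, and
an index $m$ with $q(K(s))<m\le c_1T$. Since $K(s)P^{1/2}o_j=d_j(s)w_j$,
\eqref{proj} gives
\[
\|\cP_mw_j\|^2\prec T^{-1}(1+|d_j(s)|)^{-2}.
\]
The function $s\mapsto\mu_m(W+K(s))$ is Lipschitz. By first-order perturbation
theory, its derivative is almost everywhere at most $\|\cP_m\dot K(s)\cP_m\|$ in
absolute value. Its total variation along the path is therefore
\begin{equation}\label{path}
\prec\frac1T\sum_j\int\frac{|\dot d_j(s)|}{(1+|d_j(s)|)^2}\,ds.
\end{equation}
The integrals converge even on unbounded paths. We use three paths, each of
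which stays in $\cK(c_1)$:
\begin{center}
\begin{tabular}{llll}
$K(s)$ & range of $s$ & index $m$ & bound on the sum in \eqref{path}\\
\midrule
$K_++sK_-$ & $[0,1]$ & $r_++k$ & $\rho(K)$\\
$sK_+$ & $[1,\infty)$ & $r_++k$ & $r_+$\\
$-sK_+$ & $[0,\infty)$ & $k$ & $r_+$
\end{tabular}
\end{center}
As $s\to\infty$, exactly $r_+$ eigenvalues of $W\pm sK_+$ tend to $\pm\infty$. The
others converge to the eigenvalues of the compression of $W$ to $\ker K_+$, by
first-order perturbation of the zero eigenvalue of $\pm K_+$ in
$\pm K_++W/s$. The eigenvalues followed along the last two paths thus have the
same limit. Joining the three paths gives
\[
|\mu_{r_++k}(W+K)-\mu_k(W)|\prec r_*/T.
\]
Both eigenvalues are $\prec1$ by \eqref{proj}. Multiplying by $T$ times their
sum proves the first bound.

If $r_+=r$, use the path $sK$, $s\ge1$, with $m=r+k$. The sum in \eqref{path} is
$2\sum_{j\le r}(1+\theta_j)^{-1}$. The limiting eigenvalue is the $k$th
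eigenvalue of the compression of $W$ to $\ker K$, which is
$T^{-1/2}\lambda_k(\Xi_c'UV_c)\le\mu_k(W)$. The second bound follows in the same
way.\qed

\subsection{An approximate Dyson equation}

After rescaling, we may write $U=\sum_l\pi_l\Phi_lE\Psi_l'$ with probability
weights $\pi_l$ and $\|\Phi_l\|+\|\Psi_l\|\le C$. Let $a_{li}$ be the $i$th column
of $\Phi_l$, placed in the first $N$ coordinates of $\R^n$. Let $b_{lt}$ be the
$t$th column of $\Psi_l$, placed in the last $T$ coordinates. Then
\[
W=T^{-1/2}\sum_{i,t}e_{it}\Delta_{it},\qquad
\Delta_{it}=\sum_l\pi_l(a_{li}b_{lt}'+b_{lt}a_{li}').
\]
For every $l$ and every $v\in\C^n$,
\begin{equation}\label{bessel}
\sum_i|a_{li}'v|^2+\sum_t|b_{lt}'v|^2\le C\|v\|^2,\qquad
\sum_i\|a_{li}\|^2+\sum_t\|b_{lt}\|^2\le CT.
\end{equation}
The numbers $\omega_{it}=T^{-1/2}\sum_l\pi_l\|a_{li}\|\|b_{lt}\|$ therefore
satisfy
\begin{equation}\label{omega}
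\omega_{it}\le CT^{-1/2},\qquad\sum_{i,t}\omega_{it}^2\le CT.
\end{equation}
For $\gamma=(l,m,\pm)$ put $\pi_\gamma=\pi_l\pi_m/2$. Let
$(S_\gamma,\widetilde S_\gamma)$ be the pair
$\sqrt2\,(\sum_ia_{li}a_{mi}',\sum_tb_{lt}b_{mt}')$, in this order for the sign
$+$ and in reverse order for the sign $-$. These matrices are real and have
norm at most $C$. Extend $\cS$ to all complex $n\times n$ matrices by ignoring
the off-diagonal blocks. Multiplying out gives
\begin{equation}\label{mix}
\cS[Z]=\sum_\gamma\pi_\gamma\av{\widetilde S_\gamma'Z}S_\gamma,\qquad
\frac1T\sum_{i,t}\Delta_{it}Z\Delta_{it}
=\cS[Z]+\frac1T\sum_\gamma\pi_\gamma S_\gamma Z'\widetilde S_\gamma.
\end{equation}

In this subsection $K$ is any deterministic real symmetric matrix. Let
$G=(W+K-z)^{-1}$, so that $G'=G$, and let
\[
\cY=\{x_1+Kx_2:\ x_1,x_2\in\C^n,\ \|x_1\|+\|x_2\|\le1\}.
\]
For deterministic $\chi\ge1$, we say that $\cB(\chi)$ holds at $z$ if
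\[
|x'Gy|+\eta^{1/2}\|Gy\|\prec\chi
\qquad\text{uniformly in unit $x\in\C^n$ and $y\in\cY$.}
\]

\begin{lemma}\label{lem:dyson}
Let $|z|\le C$ and $T^{-1}\le\eta\le1$. Suppose that $\cB(\chi)$ holds at $z$ and
that $\psi:=\chi^3(T\eta)^{-1/6}\le1$. Then $D=(W+\cS[G])G$ satisfies
$x'Dy\prec\psi$, uniformly in unit $x$, in $y\in\cY$ and in $K$. The same holds
with $(W,\cS)$ replaced throughout by $(\sqrt s\,W,s\cS)$, uniformly in
$s\in[0,1]$.
\end{lemma}

\begin{proof}
The proof uses no lower bound on the covariance, so the last statement follows
by absorbing $\sqrt s$ into the $\Phi_l$. Note that $\chi^3\le T^{1/6}$. Write
\[
\sD=x'Dy,\qquad h_{it}=T^{-1/2}x'\Delta_{it}Gy,\qquad
\partial=\partial/\partial e_{it}.
\]
We often omit the subscripts $it$. By \eqref{crude} and $\cB(\chi)$, we have the
crude bound $\sD\prec T^2$.

\textbf{Step 1: derivatives.} The vector $\widetilde x=(K-z)x$ is a bounded
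multiple of an element of $\cY$, and
\begin{equation}\label{Dform}
\sD=x'y-\widetilde x'Gy
+\sum_\gamma\pi_\gamma\av{\widetilde S_\gamma'G}\,x'S_\gamma Gy.
\end{equation}
We have $\partial^jG=(-1)^jj!\,T^{-j/2}(G\Delta)^jG$. Expand each $\Delta$ into
its rank-one terms, and expand each trace in the coordinate basis. Every factor
$G$ then lies in a bilinear form controlled by $\cB(\chi)$. Hence
\begin{equation}\label{deriv}
\partial^jh\prec(\chi\omega)^{j+1}\quad(j\ge0),\qquad
\partial^j\sD\prec\chi^{j+2}\omega^j\le(\chi^3\omega)^j\quad(j\ge1).
\end{equation}

Let $G^u$ be $G$ with $e_{it}$ replaced by $u$, and put
$\vartheta=T^{-1/2}(u-e_{it})$. Then
\[
G^u=\sum_{j<5}(-\vartheta G\Delta)^jG+(-\vartheta G\Delta)^5G^u,\qquad
\|G^uy\|\le\bigl(1+|\vartheta|\|\Delta\|/\eta\bigr)\|Gy\|.
\]
For $|u|\le|e_{it}|$ we have $|\vartheta|\le2T^{-1/2}|e_{it}|$, so
$\sup_u\|G^uy\|\prec\chi T$. Also $\|x'(G\Delta)^5\|\prec\chi^5$. It follows that
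$\sup_{|u|\le|e_{it}|}|x'G^uy|\prec\chi$. Only bounds of this type were used in
\eqref{deriv}, so \eqref{deriv} remains true with the supremum over
$|u|\le|e_{it}|$ inserted. By the mean value theorem, so does $\sD\prec T^2$.

\textbf{Step 2: cumulant expansion.} Let $\kappa_j$ be the cumulants of
$e=e_{it}$. For smooth $f$,
\[
\E\,ef(e)=\sum_{k=1}^{L}\frac{\kappa_{k+1}}{k!}\E f^{(k)}(e)
+O\Bigl(\E\Bigl[(1+|e|)^{L+2}\sup_{|u|\le|e|}|f^{(L+1)}(u)|\Bigr]\Bigr).
\]
Indeed, the formula is exact for polynomials of degree at most $L$, and the
general case follows by Taylor expansion at zero. Fix an integer $p\ge1$ and
put $\mathsf F=\sD^{p-1}\overline\sD^{\,p}$. Then
\begin{equation}\label{moment}
\E|\sD|^{2p}=\sum_{i,t}\E[e_{it}h_{it}\mathsf F]+\E[x'\cS[G]Gy\,\mathsf F].
\end{equation}
The interchange of sum and expectation is valid because the series for $W$
converges in $L^2$. Expand each summand with $f=h\mathsf F$ and $L=18p+6$. By
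Step~1 and \eqref{omega}, the remainders add up to
\[
\prec T^{4p}\sum_{i,t}(\chi^3\omega_{it})^{L+2}\le CT^{4p+2-L/3}
=CT^{-2p}\le C\psi^{2p}.
\]

\textbf{Step 3: the terms with $k=1$.} By \eqref{mix},
\[
\sum_{i,t}\partial h+x'\cS[G]Gy
=-\frac1T\sum_\gamma\pi_\gamma x'S_\gamma G\widetilde S_\gamma Gy
\prec\frac{\chi^2}{T\eta}\le\psi.
\]
This accounts for the last term of \eqref{moment}, together with the terms in
which the derivative falls on $h$. For the other terms, \eqref{mix} gives, for
any vectors $u$ and $v$,
\[
\sum_{i,t}h_{it}\,T^{-1/2}u'\Delta_{it}v
=\frac1T\sum_\gamma\pi_\gamma\bigl\{(u'\widetilde S_\gamma'Gy)(x'S_\gamma v)
+(x'S_\gamma u)(y'G\widetilde S_\gamma v)\bigr\}.
\]
This is $\prec\chi^3/(T\eta)$ if each of $u$ and $v$ has the form $Gy_1$ or
$\overline{Gy_1}$ with $y_1\in\cY$. By \eqref{Dform}, both $\partial\sD$ and
$\partial\overline\sD$ are sums of three weighted averages of such expressions
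$T^{-1/2}u'\Delta v$. Their coefficients are $\prec\chi$ and do not depend on
$(i,t)$. Hence
\[
\Bigl|\sum_{i,t}h\,\partial\sD\Bigr|+\Bigl|\sum_{i,t}h\,\partial\overline\sD\Bigr|
\prec\frac{\chi^4}{T\eta}\le\psi^2.
\]

\textbf{Step 4: the terms with $k\ge2$.} By Leibniz's rule,
$|\partial^k(h\mathsf F)|$ is at most a bounded sum of terms
$|\partial^jh|\,|Z_{it}|\,|\sD|^{2p-1-q}$. Here $Z_{it}$ is a product of
$q\le k-j$ derivatives of $\sD$ or $\overline\sD$ of total order $k-j$, so
$Z_{it}\prec(\chi^3\omega_{it})^{k-j}$. We claim that
\begin{equation}\label{high}
\sum_{i,t}|\partial^jh|\,|Z_{it}|\prec\chi^{3k+1}T^{1-k/2}(T\eta)^{-1/2}.
\end{equation}
For $j=0$, \eqref{bessel} gives $\sum|h|^2\le C\|Gy\|^2/T$, and \eqref{omega}
gives $\sum|Z_{it}|^2\prec\chi^{6k}T^{2-k}$. The claim follows by the
Cauchy--Schwarz inequality.

For $j\ge1$, expand the first and the last $\Delta$ in $\partial^jh$. Up to a
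constant, this gives an average over $(l,m)$ of four terms
\[
T^{-(j+1)/2}(x'u_1)\,\bigl[u_2'(G\Delta)^{j-1}Gv_1\bigr]\,(v_2'Gy),
\]
where $\{u_1,u_2\}=\{a_{li},b_{lt}\}$ and $\{v_1,v_2\}=\{a_{mi},b_{mt}\}$. The
product of the bracket and $Z_{it}$ can be written as
$\|u_2\|\|v_1\|Z^*_{it}$, with $Z^*_{it}\prec\chi^{3k}T^{-(k-j)/2}$. In all four
cases, \eqref{bessel} gives
\[
\sum_{i,t}|x'u_1|^2\|u_2\|^2\le CT,\qquad
\sum_{i,t}\|v_1\|^2|v_2'Gy|^2\le CT\|Gy\|^2.
\]
Apply the Cauchy--Schwarz inequality, placing $Z^*_{it}$ in the first sum, whose
weights are deterministic. The result is
$\prec\chi^{3k+1}T^{-(k+1)/2}\,T\eta^{-1/2}$, which proves \eqref{high}.

Since $\eta\le1$ and $k\ge2$, the right side of \eqref{high} is at most
\[
\chi^{3(k+1)}(T\eta)^{-(k-1)/2}\le\psi^{k+1}\le\psi^{q+1}.
\]

\textbf{Step 5: conclusion.} Let $A=(\E|\sD|^{2p})^{1/(2p)}$. Steps 2--4 and
H\"older's inequality give
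$A^{2p}\le C_{p,\varepsilon}T^\varepsilon\sum_{q=1}^{2p}\psi^qA^{2p-q}$. Hence
$A\le C'_{p,\varepsilon}T^\varepsilon\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:res}}\label{sec:boot}

Define the seminorm
$\|Z\|_\pi=(\sum_\gamma\pi_\gamma|\av{\widetilde S_\gamma'Z}|^2)^{1/2}$. It
satisfies
\begin{equation}\label{semi}
\|\cS[Z]\|\le C\|Z\|_\pi,\qquad
\|Z\|_\pi\le\frac CT\sum_j\lambda_j(Z)\le C\|Z\|.
\end{equation}
Let $K\in\cK(\kappa)$ and let $z$ be as in the proposition, so that
$|z-\lambda_+|\le2\kappa$. We choose $\kappa$ in Step~2. The constants in Step~1
do not depend on it. For $s\in[0,1]$ put
\[
K_s=K+(1-s)\cS[P],\qquad G=(\sqrt s\,W+K_s-z)^{-1},\qquad\Lambda=\|G+P\|_\pi.
\]
We first raise $s$ from $0$ to $1$ with $\eta=\kappa$, and then lower $\eta$ with
$s=1$. We show that $\Lambda$ stays small along the way. The set $\cY$ and the
condition $\cB$ refer to $K_s$ and to this $G$.

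\textbf{Step 1: a conditional estimate.} Suppose that $\cB(\chi)$ holds with
$\psi\le T^{-a}$ for a fixed $a>0$. Put $D=(\sqrt s\,W+s\cS[G])G$ and
$J=(z-\lambda_+)I+s\cS[G+P]$. Then $J\in\mathcal D_\C$, and \eqref{edge} gives
\begin{equation}\label{self}
(K-P^{-1}-J)G=I-D.
\end{equation}
Let $\Lambda_0\in(0,1)$ be a small constant and let $\kappa\le\Lambda_0$. On the
event $\{\Lambda\le\Lambda_0\}$ we have $\|J\|\le C(\Lambda+\kappa)$. By
\eqref{inv}, the matrices $Q=(P^{-1}+J)^{-1}$ and $\Pi=(K-Q^{-1})^{-1}$ then
exist, and
\begin{equation}\label{Pi}
G=\Pi-\Pi D,\qquad\|\Pi\|+\|\Pi K\|\le C,\qquad
\|Q-P\|\le C(\Lambda+\kappa)\le\epsilon_0.
\end{equation}
Here we used $\Pi K=I+\Pi Q^{-1}$.

Since $\Pi$ is random, Lemma~\ref{lem:dyson} does not apply directly to $\Pi D$.
Let $\Pi_z=(K-P^{-1}-z+\lambda_+)^{-1}$, which is deterministic and bounded, and
expand
\[
\Pi=\sum_{j\ge0}\bigl(s\,\Pi_z\cS[G+P]\bigr)^j\Pi_z.
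\]
By \eqref{mix} and the Cauchy--Schwarz inequality,
\[
|x'\Pi Dy|\le\sum_{j\ge0}\Lambda^j
\Bigl(\sum_{\gamma_1,\dots,\gamma_j}\pi_{\gamma_1}\cdots\pi_{\gamma_j}
\bigl|x'\Pi_zS_{\gamma_1}\cdots\Pi_zS_{\gamma_j}\Pi_zDy\bigr|^2\Bigr)^{1/2}.
\]
The row vector in front of $D$ is deterministic and has norm at most $C^{j+1}$.
If $\Lambda_0\le1/(2C)$, Lemma~\ref{lem:dyson} and Minkowski's inequality give
\begin{equation}\label{PiD}
\mathbf 1\{\Lambda\le\Lambda_0\}\,x'\Pi Dy\prec\psi
\qquad\text{for unit $x$ and $y\in\cY$.}
\end{equation}
By averaging, the same bound holds for $\|\Pi D\|_\pi$ and for $\av{\Pi D}$.

Next, $\Pi+Q=\Pi KQ$, so $\lambda_j(\Pi+Q)\le C\min\{1,\lambda_j(K)\}$. By
\eqref{rho} and \eqref{semi}, $\|\Pi+Q\|_\pi\le C\kappa$. This is the only use of
the bound on $\rho(K)$ in this proof. So, with high probability,
$\Lambda\le\Lambda_0$ implies $\|G+Q\|_\pi\le C\kappa$. In that case
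$\Lambda\le C\kappa+C\|Q-P\|$, and the matrix
\begin{equation}\label{Eform}
\cE=Q^{-1}-P^{-1}+s\cS[Q-P]=(z-\lambda_+)I+s\cS[G+Q]
\end{equation}
has norm at most $C\kappa$. By Lemma~\ref{lem:stab}, there is a constant
$C_1\ge1$ such that, with high probability,
\begin{equation}\label{dich}
\Lambda\le\Lambda_0\ \Longrightarrow\
(1-s)\Lambda\le C_1(\Lambda^2+\kappa)\ \text{ and }\
\Lambda^2\le C_1(1-s+\kappa).
\end{equation}
At $s=0$ we have $D=0$ and $J=(z-\lambda_+)I$. The same estimates then give
$\Lambda\le C_1\kappa$ unconditionally, after enlarging $C_1$.

\textbf{Step 2: choice of constants.} Put $\tau=\Lambda_0^2/(8C_1)$,
$\Lambda_1=\tau/(4C_1)$ and $\kappa=\Lambda_1^2$. By \eqref{dich}, with high
probability,
\begin{equation}\label{forbid}
\begin{aligned}
\Lambda\le\Lambda_1&\ \Longrightarrow\ \Lambda\le\Lambda_1/2
&&\text{if }s\le1-\tau,\\
\Lambda\le\Lambda_0&\ \Longrightarrow\ \Lambda\le\Lambda_0/2
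&&\text{if }s\ge1-\tau.
\end{aligned}
\end{equation}
Also $\Lambda_1\le\Lambda_0$, and $\Lambda\le\Lambda_1/2$ at $s=0$.

\textbf{Step 3: raising $s$.} Let $\eta=\kappa$. Then $\|G\|\le1/\kappa$ and
$GK_sx=x+zGx-\sqrt s\,GWx$. By \eqref{crude}, $\cB(1)$ holds for every $s$, so
Steps 1 and 2 apply. On a grid in $s$ of mesh $T^{-4}$, with high probability,
\eqref{forbid} holds at every point and $\Lambda$ changes by $o(1)$ between
neighboring points. Induction along the grid gives $\Lambda\le\Lambda_0/2$ at
$s=1$, with high probability.

\textbf{Step 4: lowering $\eta$.} Now let $s=1$. Suppose that at a point $z_0$
with imaginary part $\eta_0$, the condition $\cB(1)$ holds and
$\Lambda\le\Lambda_0/2$ with high probability. Put $\chi=T^{\epsilon/36}$. Let $z$
have the same real part as $z_0$, with
$\max\{\eta_0/\chi,T^{\epsilon-1}\}\le\eta\le\eta_0$. The spectral theorem and the
resolvent identity give
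\[
\|G(z)y\|\le\frac{\eta_0}{\eta}\|G(z_0)y\|,\qquad
|x'(G(z)-G(z_0))y|\le\eta_0\|G(z_0)x\|\,\|G(z)y\|.
\]
Hence $\cB(\chi)$ holds at every such $z$, with $\psi\le T^{-\epsilon/12}$. The map
$z\mapsto G(z)$ is Lipschitz with constant $T^2$ in this range. So
\eqref{forbid} and a grid in $\eta$ of mesh $T^{-4}$ give
$\Lambda\le\Lambda_0/2$ at $z$, with high probability.

Now \eqref{Pi} and \eqref{PiD} give $x'Gy\prec1$ for unit $x$ and $y\in\cY$. For
real unit $x$, it follows that $\eta\|Gx\|^2=\im x'Gx\prec1$. By \eqref{self},
$KG=I+(z+\cS[G])G-D$. The number $x'Kx$ may be arbitrarily large, but it is
real. Therefore
\[
\eta\|GKx\|^2=\im x'KGKx=\im\bigl\{x'(z+\cS[G])GKx-x'DKx\bigr\}\prec1,
\]
where we used \eqref{mix} for the first term and Lemma~\ref{lem:dyson} for the
second. By linearity, $\cB(1)$ holds at $z$.

Step~3 starts this induction at $\eta_0=\kappa$. After at most
$\lceil36/\epsilon\rceil$ repetitions it reaches every
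$\eta\ge T^{\epsilon-1}$.\qed

\subsection{Proof of Proposition \ref{prop:loc}}\label{sec:loc}

\textbf{Lower bound.} Take $K=0$, $s=1$ and $z=\lambda_+-\sigma+\mathrm i\sigma^3$
in the preceding proof, where $\sigma\le\kappa/4$ is a small constant. Then
$\Pi=-Q$ and, with high probability, $\Lambda\le\Lambda_0$. By \eqref{Pi},
\eqref{PiD} and \eqref{Eform}, with high probability,
\[
\av G=-\av Q+o(1),\qquad\cE=-\sigma I+O(\sigma^3).
\]
Both $\ell(P^2)$ and $\ell(YP^{-1}Y)$ are positive and of order one. So
\eqref{quad} gives $|\im\vartheta|\ge c\sqrt\sigma$ for small $\sigma$. Since
$\im\av G>0$, it follows that $\im\av G\ge c\sqrt\sigma$.

The eigenvalues of $W$ outside $[\lambda_+-2\sigma,\lambda_+]$ together contribute
at most $C\sigma$ to $\im\av G$. Each eigenvalue inside contributes at most
$1/(T\sigma^3)$. Fixing $\sigma$ small, we find a constant $c_2>0$ such that, with
high probability, $W$ has at least $c_2T$ eigenvalues in
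$[\lambda_+-\kappa/2,\lambda_+]$.

Now let $K\in\cK(c_1)$. By \eqref{rho}, the number $m$ of eigenvalues of $K$ below
$-\kappa/2$ is at most $Cc_1T/\kappa$. If $c_1$ is small and $k\le c_1T$, then
$k+m\le c_2T$, and Weyl's inequality gives
\[
\mu_k(W+K)\ge\mu_{k+m}(W)-\kappa/2\ge\lambda_+-\kappa.
\]

\textbf{Upper bound.} We use the following known inequality. Let $\widetilde W$
be a finite sum of independent, centered, symmetric $n\times n$ matrices, each
of norm at most $b$. Put $\varsigma^2=\|\E\widetilde W^2\|$ and
$v^2=\|\Cov(\operatorname{vec}\widetilde W)\|$. For any deterministic symmetric
$A$, any deterministic $Q>0$ and any $t\ge0$, with probability at least
$1-ne^{-t}$,
\begin{multline}\label{free}
\mu_1(\widetilde W+A)\le\mu_1\bigl(Q^{-1}+A+\E\widetilde WQ\widetilde W\bigr)\\
+C\bigl\{(v\varsigma)^{1/2}(\log n)^{3/4}+vt^{1/2}
+b^{1/3}(\varsigma t)^{2/3}+bt\bigr\},
\end{multline}
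where $C$ is universal. This combines the Gaussian comparison of
\citet[Corollary~2.7]{BvH}, the Gaussian bound of \citet[Corollary~2.2]{BBvH},
and the formula of \citet{Le} as stated in \citet[Lemma~2.4]{BBvH}. The last two
concern norms. Adding a large multiple of $I$ to $A$ turns them into statements
about $\mu_1$.

Obtain $\widetilde W$ from $W$ by replacing $e_{it}$ with the centered version of
$e_{it}\mathbf 1\{|e_{it}|\le T^{1/4}\}$ and keeping a sufficiently large finite
set of pairs $(i,t)$. By the moment bounds and \eqref{omega},
$\E\|W-\widetilde W\|_{\rm F}^2=O(T^{-L})$ for every $L$. The truncated variances
are at most one. Hence $\E\widetilde WQ\widetilde W\le\E WQW$ for $Q>0$, and
$\varsigma\le C$, $v\le CT^{-1/2}$ and $b\le CT^{-1/4}$. With $t=(\log T)^2$, the
error term in \eqref{free} is $o(1)$.

Take $A=K_-$ and $Q=(P^{-1}-K_-)^{-1}>0$. Since $\E WPW=\cS[P]$, \eqref{edge}
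gives
\[
Q^{-1}+K_-+\E WQW=\lambda_+I+\E W(Q-P)W.
\]
The nuclear norm of $Q-P$ is at most $C\sum_{d_j<1}|d_j|/(1-d_j)\le C\rho(K)$.
Also $\|\E Wxx'W\|\le C/T$ for real unit $x$. Therefore
$\|\E W(Q-P)W\|\le Cc_1$. With high probability, and for small $c_1$,
\[
\mu_{q(K)+1}(W+K)\le\mu_1(W+K_-)\le\lambda_++Cc_1+o(1)\le\lambda_++\kappa.
\]
This completes the proof.\qed

\section{Remaining Proofs for Section \ref{sec:theory}}

\subsection{Proof of Proposition \ref{prop:ex}}

(a) Here $\cS[Z]=\diag(\av{Z_2}\Sigma_e,\av{\Sigma_eZ_1}I_T)$. Put
\[
\lambda=f(x_1)^{1/2},\quad P_1=\lambda^{-1}(I+x_1\Sigma_e)^{-1},\quad
P_2=-\lambda x_1I_T,\quad Y=\diag(P_1\Sigma_eP_1,I_T).
\]
The first equation in \eqref{edge} reduces to $f(x_1)=\lambda^2$, and the second
to $f'(x_1)=0$. By Lemma~\ref{lem:edge}, this is the unique solution and
$\lambda\asymp1$. The hypothesis then gives $\|P\|\le C$.

(b) Fix $a\in\{1,2\}$. Let $m_1\ge m_2\ge\cdots$ be the eigenvalues of the $a$th
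block of $\cS[P]$. It suffices to show that
\begin{equation}\label{density}
m_1-m_j\le C\sqrt{j/T}\qquad\text{for }j\le cT.
\end{equation}
Indeed, with $u=1/\|P_a\|$, the eigenvalues of $P_a^{-1}$ are $u+m_1-m_j$. By
Lemma~\ref{lem:edge} and \eqref{density},
\[
C\ge\av{P_a^2}\ge\frac cT\sum_{j\le cT}\frac1{u^2+j/T}
\ge c\log\frac{c}{u^2+1/T},
\]
so $u\ge c$ for large $T$.

The second block of $\cS[P]$ is a symmetric Toeplitz matrix with entries
$g_h=T^{-1}\E u_{t+h}'P_1u_t$. Since $\av{P_1}\le C$, we have
$\sum_h|h|^{1/2}|g_h|\le C$. Let its symbol $\sum_{|h|<T}g_he^{\mathrm ih\varphi}$
attain its maximum $g^*$ at $\varphi_0$. Then $m_1\le g^*$. Consider the
$j$-dimensional space of vectors $(e^{\mathrm it\varphi_0}\alpha_t)_{t\le T}$,
where $\alpha$ is constant on each of $j$ consecutive blocks of length
$L=\lfloor T/j\rfloor$ and is zero elsewhere on $\mathbb Z$. For unit $\alpha$ we
have $\sum_t|\alpha_{t+h}-\alpha_t|^2\le4|h|/L$, and so
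\[
\Bigl|1-\sum_t\overline{\alpha_{t+h}}\,\alpha_t\Bigr|\le2\sqrt{|h|/L}.
\]
The Toeplitz quadratic form is therefore at least $g^*-CL^{-1/2}$ on the unit
sphere of this space. The Courant--Fischer theorem gives \eqref{density}.

For the first block, the same argument applies under (b1). Under (b2) the block
is diagonal with entries $\av{P_2\Gamma_i}$. Entries $i$ and $j$ differ by at most
$C(|i-j|/N)^{1/2}$, which gives \eqref{density}. Under (b3) every eigenvalue of
the block has multiplicity at least $cN$.\qed

\subsection{Proof of Corollary \ref{cor}}

Since $\theta_r\ge c\lambda_r(B)$, we have $\theta_r\ge2$ when $\lambda_r(B)$ is
large enough. So Assumption~\ref{as:signal} holds and $r_+=r_*=r$. The
singular value bounds follow from Weyl's inequality and
Theorem~\ref{thm:main}(i). Next, $B=MF(F'F)^{-1}$ and $F=M'B(B'B)^{-1}$. Apply
Theorem~\ref{thm:main}(iii) to each column of $F(F'F)^{-1}$ and of $B(B'B)^{-1}$,
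and sum the squares:
\[
\|B'\hxi_{r+k}\|^2\prec\tr(F'F)^{-1}\le Cr/T,\qquad
\|F'\hv_{r+k}\|^2\prec\tr(B'B)^{-1}.
\]
For the last claim, use $\|B\|_{\rm F}\asymp\nu_M\sqrt r$ and
$\|F\|_{\rm F}\asymp\sqrt{rT}$.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

(a) Let $V\in\R^{T\times r}$ contain the right singular vectors of $M$. Since
$XV_c=UV_c$, we have $\lambda_{r+1}(X)\le\|UV_c\|$. Let $\xi$ be the top left
singular vector of $UV_c$. Then
\[
\lambda_1(U)^2\ge\|U'\xi\|^2=\|UV_c\|^2+\|V'U'\xi\|^2.
\]
The matrix $UV$ is independent of $UV_c$, so $\|V'U'\xi\|^2\sim\chi^2_r$.

(b) Let $\nu=\|B\|$ and $q_j=B'\hxi_j/\nu$, with the signs of the $\hxi_j$ chosen
at random. The matrix $XX'$ is Wishart with scale matrix $I+BB'$. By the form
of the Wishart density, the conditional density of $(q_1,\dots,q_N)$ on the unit
sphere, given the singular values of $X$, is proportional to
\[
\exp\Bigl\{\frac{\nu^2}{2(1+\nu^2)}\sum_j\lambda_j(X)^2q_j^2\Bigr\}.
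\]
Condition also on all $q_j$ with $j\notin\{1,k\}$, and write
$(q_1,q_k)=\varrho(\cos\varphi,\sin\varphi)$. The density of $\varphi$ is
proportional to $\exp(-a\sin^2\varphi)$ for some $0\le a\le\lambda_1(X)^2/2$. It
is therefore at most $C(1+\lambda_1(X))$. Moreover,
\[
\nu\|F\|-\|U\|\le\lambda_1(X)\le\nu\|F\|\,|q_1|+\|U\|.
\]
With probability tending to one, $\|F\|\asymp\sqrt T$ and $\|U\|\le3\sqrt T$. For
large $\nu$ this gives $\varrho\ge1/2$ and $\lambda_1(X)\le C\nu\sqrt T$. These
two inequalities depend only on the conditioning variables. When they hold, the
conditional probability that $|q_k|\le u/(\nu\sqrt T)$ is at most $Cu$.\qed

\section{Proof for Section \ref{sec:app}}

\begin{proof}[Proof of Theorem~\ref{thm:iv}]
Condition on $(M,\mathcal Z)$ and apply Theorem~\ref{thm:main}(ii) to the four
columns of $\mathcal Z$. This gives
\[
\max_{r_+\le R\le r_++m}\|\Omega_R-\Omega_{r_+}\|
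\le\frac1T\sum_{k=1}^m\|\mathcal Z'\hv_{r_++k}\|^2=O_P(mT^{\varepsilon-1}),
\]
which is $o_P(1)$ for $\varepsilon<c$. The functions $d_y$ and $d_g$ are
quadratic polynomials, $\|\Omega_{r_+}\|=O_P(1)$, and
$1/d_g(\Omega_{r_+})=O_P(1)$. The claim now follows from \eqref{beta}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Ajanki et al.(2019)]{AEK}
Ajanki, O., L. Erd\H{o}s and T. Kr\"uger (2019). Stability of the matrix Dyson
equation and random matrices with correlations. \emph{Probab. Theory Related
Fields} 173.

\bibitem[Alt et al.(2020)]{AEKS}
Alt, J., L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder (2020). Correlated random
matrices: band rigidity and edge universality. \emph{Ann. Probab.} 48.

\bibitem[Baik et al.(2005)]{BBP}
Baik, J., G. Ben Arous and S. P\'ech\'e (2005). Phase transition of the largest
eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.

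\bibitem[Bandeira et al.(2023)]{BBvH}
Bandeira, A., M. Boedihardjo and R. van Handel (2023). Matrix concentration
inequalities and free probability. \emph{Invent. Math.} 234.

\bibitem[Barigozzi and Cho(2020)]{BC}
Barigozzi, M. and H. Cho (2020). Consistent estimation of high-dimensional
factor models when the factor number is over-estimated. \emph{Electron. J.
Stat.} 14.

\bibitem[Bloemendal et al.(2016)]{BKYY}
Bloemendal, A., A. Knowles, H.-T. Yau and J. Yin (2016). On the principal
components of sample covariance matrices. \emph{Probab. Theory Related Fields} 164.

\bibitem[Brailovskaya and van Handel(2024)]{BvH}
Brailovskaya, T. and R. van Handel (2024). Universality and sharp matrix
concentration inequalities. \emph{Geom. Funct. Anal.} 34. arXiv:2201.05142.

\bibitem[Deitmar(2026)]{De}
Deitmar, B. (2026). Spectral approximation for the separable covariance mixture
model. arXiv:2604.18181.

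\bibitem[Ding and Yang(2021)]{DY}
Ding, X. and F. Yang (2021). Spiked separable covariance matrices and principal
components. \emph{Ann. Statist.} 49.

\bibitem[Erd\H{o}s et al.(2019)]{EKS}
Erd\H{o}s, L., T. Kr\"uger and D. Schr\"oder (2019). Random matrices with slow
correlation decay. \emph{Forum Math. Sigma} 7.

\bibitem[Fan et al.(2026)]{FMPW}
Fan, Z., R. Ma, E. Paquette and Z. Wang (2026). Anisotropic local law for
non-separable sample covariance matrices. arXiv:2602.17960.

\bibitem[He et al.(2018)]{HKR}
He, Y., A. Knowles and R. Rosenthal (2018). Isotropic self-consistent equations
for mean-field random matrices. \emph{Probab. Theory Related Fields} 171.

\bibitem[Hu et al.(2026)]{HHB}
Hu, C., J. Hu and Z. Bai (2026). Local laws and edge universality for noncentral
sample covariance matrices. arXiv:2608.27307.

\bibitem[Knowles and Yin(2017)]{KY}
Knowles, A. and J. Yin (2017). Anisotropic local laws for random matrices.
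\emph{Probab. Theory Related Fields} 169.

\bibitem[Lehner(1999)]{Le}
Lehner, F. (1999). Computing norms of free operators with matrix coefficients.
\emph{Amer. J. Math.} 121.

\bibitem[Liao et al.(2026)]{LTWX}
Liao, Y., X. Tong, W. Wang and D. Xiu (2026). Fixed-order PCA: theory for
overestimated factor models. arXiv:2605.18448.

\bibitem[Ma and Misiakiewicz(2026)]{MM}
Ma, R. and T. Misiakiewicz (2026). The anisotropic local law for sample
covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem[Moon and Weidner(2015)]{MW}
Moon, H. R. and M. Weidner (2015). Linear regression for panel with unknown
number of factors as interactive fixed effects. \emph{Econometrica} 83.

\bibitem[Paul(2007)]{Paul}
Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional
spiked covariance model. \emph{Statist. Sinica} 17.

\bibitem[Shmalo(2026)]{Sh}
Shmalo, Y. (2026). Mesoscopic rectangular spikes under subspace local laws:
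outlier values and singular subspaces. arXiv:2608.19594.

\bibitem[Su and Wu(2022)]{SW}
Su, P.-C. and H.-T. Wu (2022). Data-driven optimal shrinkage of singular values
under high-dimensional noise with separable covariance structure.
arXiv:2207.03466.

\bibitem[von Soosten and Warzel(2019)]{vSW}
von Soosten, P. and S. Warzel (2019). Random characteristics for Wigner
matrices. \emph{Electron. Commun. Probab.} 24.

\bibitem[Wang and Qin(2026)]{WQ}
Wang, Z. and B. Qin (2026). Local law and outlier eigenvalues of spiked
separable covariance matrices. arXiv:2608.29872.

\end{thebibliography}
\end{document}
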